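\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}
\newcommand{\claimproof}[1]{\smallskip\noindent\textbf{Proof of Claim #1:}}

\title{A short proof of the two-sensor theorem\\ for $K_{1,6}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Abbas, Egerstedt, Liu, Thomas and Whalen proved that, with eight exceptions, every connected $K_{1,6}$-free graph of minimum degree at least two can be given two of five colors at each vertex so that all five colors occur in every closed neighborhood. We give a short, self-contained proof. It also covers $K_{1,7}$-free graphs, with the same eight exceptions.
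\end{abstract}

\section{Introduction}

Suppose that each robot in a network has room for $r$ sensors and can read those of its neighbors. How many types of sensor can be made available to all the robots at once? When adjacency means being within a fixed distance in the plane, the network is \emph{$K_{1,6}$-free}, that is, it has no induced $K_{1,6}$. This led Abbas, Egerstedt, Liu, Thomas and Whalen~\cite{AELTW} to study the question for such graphs.

All graphs here are finite and simple. An \emph{$r$-configuration} on $G$ gives each vertex a set of $r$ colors in such a way that every color used occurs in every closed neighborhood. The largest number of colors in an $r$-configuration is denoted by $D_r(G)$. Thus $D_1(G)$ is the domatic number of Cockayne and Hedetniemi~\cite{CH}. Fujita, Yamashita and Kameda~\cite{FYK} showed that cubic graphs satisfy $D_2(G)\ge5$, and the main theorem of~\cite{AELTW} extends this.

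To state it, let $C_4\cdot C_4$ consist of two $4$-cycles with exactly one common vertex, and put
\[
\F=\{C_4,\ C_7,\ K_{2,3},\ C_4\cdot C_4\}.
\]
Write $C_7=v_0v_1\ldots v_6v_0$, and let $e_i$ be the chord $v_{3i}v_{3i+3}$, with indices modulo seven. Let $G_1,G_2,G_3,G_4$ be obtained from $C_7$ by adding the sets of chords
\[
\{e_0\},\qquad \{e_0,e_2\},\qquad \{e_0,e_1\},\qquad \{e_0,e_1,e_2\},
\]
respectively. These are the graphs so named in~\cite{AELTW}. A graph is \emph{exceptional} if it is isomorphic to a member of $\F\cup\{G_1,G_2,G_3,G_4\}$.

\begin{theorem}[\cite{AELTW}]\label{thm:old}
Every $K_{1,6}$-free graph $G$ with minimum degree at least two and no exceptional component satisfies $D_2(G)\ge5$.
\end{theorem}

Our aim is a simpler proof of this theorem. One extra step in the argument yields the following stronger statement, so we prove that instead.

\begin{theorem}\label{thm:main}
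Every $K_{1,7}$-free graph $G$ with minimum degree at least two and no exceptional component satisfies $D_2(G)\ge5$.
\end{theorem}

As in~\cite{AELTW}, a bound for every $r$ follows.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, $D_r(G)\ge\lfloor5r/2\rfloor$ for all $r\ge1$.
\end{corollary}

\begin{proof}
Using disjoint sets of colors gives $D_{r+s}(G)\ge D_r(G)+D_s(G)$. A maximal independent set and its complement show that $D_1(G)\ge2$, and Theorem~\ref{thm:main} gives $D_2(G)\ge5$.
\end{proof}

The closest later work is by Chuet, Demaret, La and Pirot~\cite{CDLP}. They proved that $\sup_r D_r(G)/r\ge5/2$ for every connected non-exceptional graph of minimum degree at least two. This settled a conjecture of Gadouleau, Harms, Mertzios and Zamaraev~\cite{GHMZ} and strengthened the domination bound of McCuaig and Shepherd~\cite{MS}. Their theorem needs no forbidden star, but it does not control $r$, and so does not imply Theorem~\ref{thm:old}. We know of no proof of Theorem~\ref{thm:old} other than the original one.

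We use no result from these papers, but we do use their ideas. From~\cite{AELTW} come the passage to a minimal spanning subgraph, the labeling of short paths, the deletion of a subdivided star when $\alpha+3\beta\le9$, the use of one color common to the vertices of high degree, and the final orientation. From~\cite{CDLP} come the relaxed demand at vertices of degree one, the accompanying gluing at cutvertices, and the separate treatment of two paths with the same ends (their twins and hammocks).

The simplification has three sources. First, the induction allows vertices of degree one, so the star can always be deleted. What survives can then be labeled greedily, which removes the coloring of a square graph, Brooks' theorem and the special treatment of $5$-cycles in that coloring. Second, a long path can deliver any requested color to one of its ends (Lemma~\ref{lem:path}(c)). Together with one small table, this replaces the case analyses in~\cite{AELTW} of paths attached to small graphs. Third, our spanning subgraph is connected, so there are no components to reassemble and no ties to break in choosing it.

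Section~\ref{sec:prelim} labels paths, cycles and the members of $\F$. Section~\ref{sec:special} carries out the induction for a class of sparse graphs, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Preliminary lemmas}\label{sec:prelim}

From now on the \emph{colors} are $1,2,3,4,5$. A \emph{label} is a set of two colors, and we write $12$ for $\{1,2\}$. The label of a vertex $v$ is denoted by $f(v)$. A vertex \emph{sees} the colors that have been placed on its closed neighborhood and \emph{misses} the others. It is \emph{satisfied} if it misses none. A \emph{configuration} is a labeling that satisfies every vertex.

\begin{lemma}\label{lem:path}
Let $xv_1\ldots v_ky$ be a path in which only $x$ and $y$ are labeled. In each case below, $v_1,\ldots,v_k$ can be labeled so that they are all satisfied and $f(v_1)$ is as stated.
\begin{enumerate}
\item[(a)] $k=1$ and $f(x)\ne f(y)$. Here $f(v_1)$ is the complement of $f(x)\cup\{j\}$, for any prescribed $j\in f(y)\setminus f(x)$.
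\item[(b)] $k=2$ and $f(x)\cap f(y)\ne\emptyset$. Here $f(v_1)$ is any prescribed label disjoint from $f(x)$.
\item[(c)] $k\ge3$. Here $f(v_1)\supseteq Z$, for any prescribed set of colors $Z$ that is disjoint from $f(x)$ and either has one element or equals $f(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), take $i\in f(x)\cap f(y)$ and let $f(v_2)$ be the complement of $f(v_1)\cup\{i\}$.

We prove (c) by induction on $k$. If $k=3$ and $f(x)=f(y)$, we may assume that $f(x)=12$ and $Z=\{3\}$, and we use the labels $13,45,23$. Otherwise give $v_1$ a label that contains $Z$ and is disjoint from $f(x)$. When $k=3$, choose it also to meet $f(y)$, as we can because $f(y)\ne f(x)$. One color $c$ lies outside $f(x)\cup f(v_1)$. Label the rest of the path $v_1\ldots v_ky$ with $c\in f(v_2)$, using (b) if $k=3$ and induction if $k\ge4$.
\end{proof}

A path is \emph{short} if it has one or two internal vertices. The labels of its ends \emph{fit} it if they are distinct in the first case, and if they intersect in the second. These are the hypotheses of (a) and (b).

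\begin{lemma}\label{lem:fork}
Let $P$ and $Q$ be internally disjoint short paths from $w$ to $x$ and $y$, where possibly $x=y$. Let $w,x,y$ have labels that fit both paths. Suppose that one of the paths has two internal vertices, or that $f(x)\cup f(y)$ contains two colors outside $f(w)$. Then the internal vertices can be labeled so that they and $w$ are satisfied.
\end{lemma}

\begin{proof}
Suppose that $Q$, say, has two internal vertices. Label $P$ by Lemma~\ref{lem:path} so that $w$ sees four colors, and use part (b) on $Q$ to supply the fifth. If each path has one internal vertex, then there are distinct colors $i\in f(x)\setminus f(w)$ and $j\in f(y)\setminus f(w)$. Apply part (a) to $P$ with $i$ and to $Q$ with $j$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Every cycle other than $C_4$ and $C_7$ has a configuration.
\end{lemma}

\begin{proof}
The sequences $(12,34,15)$ and $(12,34,15,23,45)$ are configurations on $C_3$ and $C_5$. They start with the same two labels, so any cyclic concatenation of copies of them is again a configuration. Every integer $n\ge3$ other than $4$ and $7$ is a sum of threes and fives.
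\end{proof}

\begin{lemma}\label{lem:table}
Let $F\in\F$ and $r\in V(F)$. Some labeling of $F$ satisfies all vertices except $r$ and has the following property. If $F\ne C_4$, then $r$ misses just one color. If $F=C_4$, then $r$ misses just the two colors of the vertex opposite to it.
\end{lemma}

\begin{proof}
Let $K_{2,3}$ have parts $\{x_1,x_2\}$ and $\{y_1,y_2,y_3\}$, and let the cycles of $C_4\cdot C_4$ be $zu_1u_2u_3z$ and $zw_1w_2w_3z$. The table covers every choice of $r$ up to symmetry. In the first row $r$ misses $4$ and $5$, and in the others it misses only $5$. The last column lists the vertices that carry all the colors missed by $r$.
\[
\begin{array}{l|l|c|l|l}
F&\text{vertices}&r&\text{labels, in the same order}&\text{carriers}\\ \hline
C_4&v_0,v_1,v_2,v_3&v_0&12,13,45,23&v_2\\ \hline
C_7&v_0,v_1,\ldots,v_6&v_0&12,34,15,23,14,25,34&v_2,v_5\\ \hline
K_{2,3}&x_1,x_2,y_1,y_2,y_3&x_1&12,35,14,24,34&x_2\\
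&&y_1&12,34,13,25,45&y_2,y_3\\ \hline
C_4\cdot C_4&z,u_1,u_2,u_3,w_1,w_2,w_3&z&12,13,45,23,14,35,24&u_2,w_2\\
&&u_1&12,24,34,15,13,45,23&u_3,w_2\\
&&u_2&15,34,23,14,25,34,12&z,w_1
\end{array}
\]
\end{proof}

\section{A special case}\label{sec:special}

Call a graph \emph{thin} if each of its $2$-connected subgraphs $H$ has maximum degree at most six and has no two adjacent vertices that both have degree at least three in $H$. Subgraphs of thin graphs are thin. Call a labeling \emph{good} if every vertex of degree at least two is satisfied and every vertex of degree one sees four colors.

\begin{lemma}\label{lem:thin}
Every connected thin graph that is not in $\F$ has a good labeling.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with as few vertices as possible. Clearly $G$ has at least three vertices.

\claim{1} $G$ is $2$-connected.

\claimproof{1}
Otherwise $G$ is the union of two smaller connected graphs $H_1$ and $H_2$ with exactly one common vertex $v$. Since $G\ne C_4\cdot C_4$, we may assume that $H_1\ne C_4$. Label each $H_i$ by Lemma~\ref{lem:table} if it is in $\F$, and give it a good labeling otherwise. Then $v$ misses at most one color in $H_1$, and it sees a color outside its own label in $H_2$. Permute the colors of $H_2$ so that the two labels of $v$ agree and $v$ sees all five colors. The resulting labeling of $G$ is good, a contradiction. $\Diamond$

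\medskip
By Lemma~\ref{lem:cycle}, $G$ is not a cycle. A \emph{branch vertex} is a vertex of degree at least three. A \emph{$k$-thread} is a path between two branch vertices that has $k$ internal vertices, all of degree two. By Claim~1, $G$ is the union of its threads, and each thread has two distinct ends. Since $G$ is thin, its branch vertices are pairwise nonadjacent and have degree at most six. Deleting the interior of a thread leaves a connected graph of minimum degree at least two.

\claim{2} Every thread is short.

\claimproof{2}
Suppose that a thread with ends $x,y$ has at least three internal vertices, and delete them to obtain $G'$. If $G'\notin\F$, take a configuration on $G'$. If $G'\in\F$, apply Lemma~\ref{lem:table} with $r=x$. In either case $x$ is the only vertex of $G'$ that can be unsatisfied. It misses at most one color unless $G'=C_4$. In that case $y$ is opposite to $x$, and $x$ misses exactly $f(y)$. So Lemma~\ref{lem:path}(c) extends the labeling to a configuration on $G$, a contradiction. $\Diamond$

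\claim{3} No two threads have the same ends and the same length. In particular, $G$ has no $4$-cycle.

\claimproof{3}
Suppose that $P$ and $Q$ are two such threads, and delete the interior of $P$ to obtain $G'$. A configuration on $G'$ would extend to $G$ by copying the labels of $Q$ onto $P$. Hence $G'\in\F$.

If $G'=C_7$, then $G$ has only two branch vertices, and one of the threads on $G'$ contradicts Claim~2. If $G'=C_4\cdot C_4$, then $Q$ lies in one of its two cycles, so $G$ has a cutvertex. If $G'=C_4$, then $G=K_{2,3}\in\F$. Finally, if $G'=K_{2,3}$, then $G=K_{2,4}$. This graph has a configuration, with $12,35$ on one side and $14,24,34,45$ on the other. Each case is a contradiction.

A $4$-cycle in $G$ would contain two branch vertices by Claim~1, and so would consist of two $1$-threads with the same ends. $\Diamond$

\medskip
For a branch vertex $w$, let $\alpha(w)$ and $\beta(w)$ be the numbers of $1$-threads and $2$-threads that end at $w$.

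\claim{4} Every branch vertex $w$ satisfies $\alpha(w)+3\beta(w)\ge10$.

\claimproof{4}
Suppose that $\alpha(w)+3\beta(w)\le9$. Call the other ends of the threads at $w$ the \emph{feet}. Let $G'$ be obtained by deleting $w$ and the interiors of these threads. It is connected because $G-w$ is.

Suppose first that $G'\in\F$. Then $G'=C_7$ by Claim~3. The feet divide this cycle into short threads, so we may assume that they are $v_0,v_2,v_4$. Label $G'$ as in the table, so that the feet receive $12,15,14$, and put $f(w)=13$. These labels fit every thread at $w$. By Lemma~\ref{lem:path}, label a thread from $v_0$ to $w$ so that the neighbor of $v_0$ receives $45$. This satisfies $v_0$. Satisfy $w$ by applying Lemma~\ref{lem:fork} to a thread to $v_2$ and a thread to $v_4$, and label any remaining threads by Lemma~\ref{lem:path}. We obtain a configuration on $G$, a contradiction.

So $G'$ has a good labeling. Of the ten labels available for $w$, a $1$-thread rules out one and a $2$-thread rules out three. Hence we can choose $f(w)$ to fit every thread at $w$. Let $U$ be the union of the labels of the feet. If $\beta(w)=0$ and $|U|\le3$, we choose $f(w)$ disjoint from $U$. Now either $\beta(w)\ge1$ or $U$ contains two colors outside $f(w)$, so Lemma~\ref{lem:fork} applies to some two threads at $w$. Use it to satisfy $w$, and label the other threads at $w$ by Lemma~\ref{lem:path}.

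Only a foot $x$ of degree at most one in $G'$ can still be unsatisfied. Such a foot is joined to $w$ by at least two threads. By Claim~3 these are one $1$-thread and one $2$-thread, and they form a $5$-cycle. The labels of $w$ and $x$ fit both threads, so up to renaming the colors $f(w)=12$ and $f(x)=15$. Relabel the other three vertices so that the cycle reads $12,34,15,23,45$. This satisfies its five vertices and affects no other vertex. Doing so for each such $x$ gives a configuration on $G$, a contradiction. $\Diamond$

\medskip
We finish by labeling $G$ directly. Since $\alpha(w)+\beta(w)\le6$, Claim~4 shows that every branch vertex $w$ has
\begin{equation}\label{eq:beta}
\beta(w)\ge2,\qquad\text{and}\qquad \beta(w)\ge4\ \text{ if }\ \alpha(w)=0 .
\end{equation}

First we give the branch vertices labels that fit every thread. Label a maximal set $A$ of them from $\{15,25,35,45\}$, subject to no $1$-thread having equal labels at its ends. A branch vertex $t\notin A$ is joined by $1$-threads to four vertices of $A$. By~\eqref{eq:beta} and the degree bound, it has no other $1$-thread and has exactly two $2$-threads. Treat these vertices $t$ one at a time. Give each a label within $\{1,2,3,4\}$ that meets the labels already present at the other ends of its two $2$-threads. This is possible because every label contains a color other than $5$. The labels now fit all threads.

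Next, label the $1$-threads by Lemma~\ref{lem:path}(a). The middle vertex of a $1$-thread is satisfied, so it carries a color that neither end carries. Hence each branch vertex $w$ with $\alpha(w)\ge1$ now misses at most two colors.

Finally, direct the $2$-threads so that at least $\lfloor\beta(w)/2\rfloor$ of them leave each branch vertex $w$. To do this, regard them as the edges of a graph on the branch vertices, join a new vertex to all vertices of odd degree, and follow an Euler tour of each component. By Lemma~\ref{lem:path}(b), each $2$-thread can be labeled so as to supply any two missing colors to the vertex it leaves. By~\eqref{eq:beta}, a branch vertex either misses at most two colors and has an outgoing thread, or has two outgoing threads. So all vertices can be satisfied. This contradicts the choice of $G$.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
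We may assume that $G$ is connected, and we must find a configuration. Among the connected spanning subgraphs of $G$ with minimum degree at least two, let $F$ have the fewest edges.

We show that $F$ is thin. Let $H$ be a $2$-connected subgraph of $F$. Every edge of $H$ lies on a cycle, so it has an end of degree two in $F$, or else we could delete it. It remains to bound the degrees in $H$. Suppose that $v$ has seven neighbors in $H$. They all have degree two in $F$. Since $G$ is $K_{1,7}$-free, two of them, $x$ and $y$, are adjacent in $G$. They are not adjacent in $F$, for otherwise they would form a component of $H-v$. Replace the two edges $vx,vy$ of $F$ by $xy$. The minimum degree is still at least two. The graph is still connected, because $H-v$ is connected and contains another neighbor of $v$. This contradicts the choice of $F$.

A configuration on $F$ is also one on $G$, so by Lemma~\ref{lem:thin} we may assume that $F\in\F$. Since $G$ is not exceptional, it has an edge outside $F$. In any row of the table in Lemma~\ref{lem:table}, an edge from $r$ to a carrier turns the labeling into a configuration. Up to symmetry, this deals with every edge that can be added to $C_4$ or $K_{2,3}$, with the chord $v_0v_2$ of $C_7$, and with the edges $zu_2$, $u_1u_3$ and $u_1w_2$ for $C_4\cdot C_4$.

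If $F=C_4\cdot C_4$, the remaining possibilities are $u_1w_1$ and $u_2w_2$, up to symmetry. The first creates the spanning cycle $zu_3u_2u_1w_1w_2w_3z$, which has fewer edges than $F$. With the second, the labels
\[
12,34,15,34,45,23,45\qquad\text{on}\qquad z,u_1,u_2,u_3,w_1,w_2,w_3
\]
form a configuration.

We are left with $F=C_7$ and $G=F+\{e_i:i\in I\}$ for some nonempty $I\subseteq\mathbb Z_7$. Rotations of $F$ translate $I$. If no two members of $I$ differ by $\pm3$, then $I$ lies within three consecutive residues. It is then a translate of $\{0\}$, $\{0,2\}$, $\{0,1\}$ or $\{0,1,2\}$, and $G$ is exceptional. So we may assume that $G$ contains $e_0=v_0v_3$ and $e_3=v_2v_5$. Then the labels
\[
12,34,15,34,15,23,45\qquad\text{on}\qquad v_0,v_1,\ldots,v_6
\]
form a configuration.
\end{proof}

For Theorem~\ref{thm:old} alone, one may replace six by five in the definition of a thin graph. Claim~4 then gives $\alpha(w)\le2$, so the set $A$ contains every branch vertex and the step that labels the others disappears. In the other direction, examples in~\cite{AELTW} show that Theorem~\ref{thm:main} fails for $K_{1,9}$-free graphs. We do not know whether it holds for $K_{1,8}$-free graphs.

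\end{document}
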